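\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}

\title{A short proof of the time discretization estimate\\ for optimal multiple switching problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gassiat, Kharroubi and Pham on the time discretization of optimal switching for regime-dependent diffusions. Comparing a control with its own truncations leads, through a telescoping sum, to a bound on $\sum_n \P(N>n)^{1/2}$, where $N$ is the number of switches. This bound replaces both the backward stochastic differential equation and the modulus of continuity estimate of the original proof. It also removes the logarithm from the original rate $(h\log(1/h))^{1/2}$: the error is of order $h^{1/2}$ even for state-dependent switching costs. The same argument covers the Euler scheme.
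\end{abstract}

\section{Introduction}

Consider a diffusion in $\R^d$ whose coefficients depend on a regime $I_s\in\{1,\ldots,q\}$,
\[
dX_s = b(X_s,I_s)\,ds+\sigma(X_s,I_s)\,dW_s .
\]
A controller moves the regime from $\iota_{n-1}$ to $\iota_n$ at stopping times $\tau_n$, $n=1,\ldots,N$, in order to maximize
\[
\E\Big[\int_0^T f(X_s,I_s)\,ds+g(X_T,I_T)-\sum_{n=1}^N c(X_{\tau_n},\iota_{n-1},\iota_n)\Big].
\]
How much is lost if she may act only on a time grid of step $h$? The main theorem of Gassiat, Kharroubi and Pham \cite[Theorem 3.1]{GKP} bounds the error by a multiple of $(h\log(2T/h))^{1/2}$, and by a multiple of $h^{1/2}$ if $c$ is independent of the state. It is the starting point for the quantization algorithms of their paper, which we do not revisit.

For an uncontrolled state process, Chassagneux, Elie and Kharroubi \cite{CEK} had obtained the rate $h^{1/2-\varepsilon}$ through obliquely reflected backward stochastic differential equations (BSDEs). Chassagneux and Richou \cite{CR} extended that approach to more general drivers and to Lipschitz costs. Their bounds also carry a logarithm when the costs depend on the state. An application of the theorem of \cite{GKP} to electricity generation is given in \cite{ACLP}.

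The proof in \cite{GKP} postpones each switch to the next grid date, and needs two substantial inputs to estimate the effect. The first is a second moment bound on $N$. It is derived by attaching a BSDE to the control, modifying the control after a stopping time defined by the solution, and proving an energy estimate. The second is the theorem of Fischer and Nappo \cite{FN} on the modulus of continuity of It\^o processes, which produces the logarithm.

We keep the rounding of switching times and the accompanying Gronwall estimate from \cite{GKP}, and replace both inputs by one elementary observation. Discarding all switches after the $n$th saves a fixed amount per discarded switch, and affects the reward only on $\{N>n\}$. By H\"older's inequality, a control that cannot be improved in this way satisfies
\[
\E(N-n)^+\le A\,\P(N>n)^{3/4},\qquad n\ge0,
\]
for a constant $A$. These inequalities telescope to $\sum_n\P(N>n)^{1/2}\le 3A$. The rounding errors can then be estimated one switch at a time, by It\^o's isometry, and added up. Only textbook facts on Lipschitz stochastic differential equations are used, and no dynamic programming or optimal control is needed.

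Limiting the number of switches is a classical device, see e.g.\ \cite{DHP}. Our truncation inequality is a variant of the one in Step~2 of the proof of \cite[Proposition 2.1]{GKP}. There the saved costs are dropped; the point here is to keep them and to select a best truncation. Deducing integrability from inequalities on $\E(N-n)^+$ is in the spirit of the Garsia--Neveu lemma and of the level-set lemmas of elliptic regularity theory. The sum $\sum_n\P(N>n)^{1/2}$ is the Lorentz $L_{2,1}$ norm familiar from multiplier inequalities \cite[Section 2.9]{VW}, and related Wald-type bounds appear in \cite{HPS}.

Section 2 describes the problem and proves the bound on the number of switches. Section 3 proves the discretization theorem, without the logarithm. It ends with two complements: the Euler scheme, and an example showing that the order $h^{1/2}$ is attained.

\section{Optimal switching problem}

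\subsection{Setting and assumptions}

Let $W$ be a $d$-dimensional Brownian motion with respect to a filtration $(\Fc_s)$ satisfying the usual conditions. Fix $T>0$ and put $\I_q=\{1,\ldots,q\}$. The functions $b$ and $\sigma$ take values in $\R^d$ and $\R^{d\times d}$, and $f,g,c$ are real-valued. We assume throughout:

\medskip
\noindent\textbf{(Hl)} The functions $b(\cdot,i)$, $\sigma(\cdot,i)$, $f(\cdot,i)$, $g(\cdot,i)$, $c(\cdot,i,j)$ are Lipschitz on $\R^d$ for all $i,j\in\I_q$.

\smallskip
\noindent\textbf{(Hc)} $c(\cdot,i,i)=0$, and there is $\eta>0$ such that $c(\cdot,i,j)\ge\eta$ whenever $i\ne j$.

\medskip
\noindent In \cite{GKP} the costs also satisfy a triangular condition and a compatibility condition with $g$. Neither will be needed.

Fix initial data $(t,x,i)\in[0,T]\times\R^d\times\I_q$. A control $\alpha=(\tau_n,\iota_n)_{n\ge0}\in\Ac_{t,i}$ consists of stopping times $t=\tau_0\le\tau_1\le\cdots\le\infty$ and $\Fc_{\tau_n}$-measurable regimes $\iota_n\in\I_q$, with $\iota_0=i$, such that
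\[
N=N(\alpha)=\#\{n\ge1:\tau_n\le T\}<\infty\quad\text{a.s.}
\]
Several switches may occur at the same date. We require $\iota_n\ne\iota_{n-1}$ for $1\le n\le N$. This does not change any of the value functions below, since entries with $\iota_n=\iota_{n-1}$ cost nothing and can be deleted. (If $\nu$ is the index of the $j$th true change, then $\{\nu=n\}\in\Fc_{\tau_n}$, so what remains is again a control.)

Set $I_s=\iota_n$ on $[\tau_n,\tau_{n+1})$, and let $X=X^\alpha$ be the strong solution of
\begin{equation}\label{sde}
X_s=x+\int_t^s b(X_u,I_u)\,du+\int_t^s\sigma(X_u,I_u)\,dW_u,\qquad t\le s\le T.
\end{equation}
The reward and the total cost of $\alpha$ are
\[
R^\alpha=\int_t^T f(X_s,I_s)\,ds+g(X_T,I_T),\qquad
C^\alpha=\sum_{n=1}^{N}c(X_{\tau_n},\iota_{n-1},\iota_n),
\]
and the value function is
\[
v_i(t,x)=\sup_{\alpha\in\Ac_{t,i}}J(\alpha),\qquad J(\alpha)=\E[R^\alpha-C^\alpha]\in[-\infty,\infty).
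\]

\noindent\textbf{Notations.} We write $\|\cdot\|_p$ for the norm of $L^p(\P)$, and
\[
w=1+|x|,\qquad \xi=1+\sup_{t\le s\le T}|X_s|,\qquad S(\alpha)=\sum_{n\ge0}\P(N(\alpha)>n)^{1/2}.
\]
Constants $K$ may change from line to line. They depend only on $T$, $d$ and the coefficients, and never on $(t,x,i)$, the control or the time step.

\subsection{Preliminaries}

The following proposition is the heart of the proof.

\begin{Proposition}\label{prop}
There is a constant $K_0$ such that, for all $(t,x,i)$,
\[
v_i(t,x)=\sup\big\{J(\alpha):\ \alpha\in\Ac_{t,i},\ S(\alpha)\le K_0w\big\}.
\]
\end{Proposition}

\begin{Remark}
The quantity $S(\alpha)$ controls sums over the switches. For arbitrary random variables $Z_n$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{wald}
\E\sum_{n=1}^N|Z_n|=\sum_{n\ge1}\E\big[|Z_n|\1_{\{N>n-1\}}\big]\le S(\alpha)\,\sup_{n\ge1}\|Z_n\|_2 .
\end{equation}
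The supremum stands outside the norm, which is why no modulus of continuity will appear.
\end{Remark}

We first record two standard estimates.

\begin{Lemma}\label{std}
For every control, every $h\in(0,1]$, and all stopping times $t\le\theta\le\theta'\le T$ with $\theta'-\theta\le h$,
\[
\|\xi\|_4\le Kw,\qquad \|X_{\theta'}-X_\theta\|_2\le Kw\sqrt h .
\]
\end{Lemma}

\begin{proof}
The coefficients grow linearly, uniformly in the regime. By the Burkholder--Davis--Gundy and H\"older inequalities, $M(s)=\E\sup_{t\le u\le s}|X_u|^4$ satisfies $M(s)\le Kw^4+K\int_t^sM(u)\,du$. Gronwall's lemma, after the usual localization, gives the first bound. Since $|b(X_u,I_u)|+|\sigma(X_u,I_u)|\le K\xi$, It\^o's isometry gives $\|X_{\theta'}-X_\theta\|_2\le K(h+\sqrt h)\|\xi\|_2$, whence the second.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
$\bullet$ \emph{Step 1: truncation.} For $n\ge0$, let $\alpha^n$ be obtained from $\alpha$ by replacing $\tau_j$ with $\infty$ for all $j>n$. By pathwise uniqueness, $X^\alpha$ and $X^{\alpha^n}$ agree on $[t,\tau_{n+1}\wedge T]$. In particular, the first $n$ switches cost the same under both controls. Together with Lemma \ref{std}, this shows that $C^{\alpha^n}$ is integrable and that
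\begin{equation}\label{facts}
\|R^\alpha\|_4\le Kw,\qquad R^\alpha=R^{\alpha^n}\ \text{on }\{N\le n\},\qquad C^\alpha\ge C^{\alpha^n}+\eta(N-n)^+ .
\end{equation}
Put $A=2\eta^{-1}\sup_\alpha\|R^\alpha\|_4\le Kw$. H\"older's inequality, applied to $(R^\alpha-R^{\alpha^n})\1_{\{N>n\}}$, yields
\begin{equation}\label{trunc}
J(\alpha)\le J(\alpha^n)+\eta\Big(A\,\P(N>n)^{3/4}-\E(N-n)^+\Big).
\end{equation}
As $\P(N>n)\to0$, it follows that $J(\alpha)\le\sup_rJ(\alpha^r)$. Fix $r$ and let $\beta$ maximize $J$ in the finite list $\alpha^0,\ldots,\alpha^r$. Then $J(\beta)\ge J(\alpha^r)$, so it suffices to prove $S(\beta)\le3A$.

\smallskip
\noindent$\bullet$ \emph{Step 2: telescoping.} Let $p_n=\P(N(\beta)>n)$, and define $a_n\ge0$ by
\[
a_n^3=\E(N(\beta)-n)^+=\sum_{j\ge n}p_j .
\]
Every truncation of $\beta$ belongs to the same list, so $J(\beta^n)\le J(\beta)$. Hence \eqref{trunc}, applied to $\beta$, gives $a_n^3\le Ap_n^{3/4}$ for all $n$. Therefore
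\[
p_n=a_n^3-a_{n+1}^3\le3a_n^2\,(a_n-a_{n+1})\le3A^{2/3}p_n^{1/2}\,(a_n-a_{n+1}).
\]
Divide by $p_n^{1/2}$ when it is nonzero, and sum over $n$. Since $a_0^3\le A$, we get $S(\beta)\le3A^{2/3}a_0\le3A$.
\end{proof}

\section{Time discretization}

Let $h=T/m\le1$ and $\T_h=\{t_\ell=\ell h:0\le\ell\le m\}$. From now on the initial time is a grid date $t=t_k$. Let $\Ac^h_{t_k,i}$ be the set of controls in $\Ac_{t_k,i}$ with $\tau_1,\ldots,\tau_N\in\T_h$. The discrete value function is $v_i^h(t_k,x)=\sup_{\alpha\in\Ac^h_{t_k,i}}J^h(\alpha)$, where
\[
J^h(\alpha)=\E\Big[\sum_{\ell=k}^{m-1}f(X_{t_\ell},I_{t_\ell})\,h+g(X_T,I_T)-\sum_{n=1}^Nc(X_{\tau_n},\iota_{n-1},\iota_n)\Big].
\]

\begin{Theorem}\label{main}
There is a constant $K$, independent of $h$, such that for all $(t_k,x,i)\in\T_h\times\R^d\times\I_q$,
\[
|v_i(t_k,x)-v_i^h(t_k,x)|\le K(1+|x|^{5/2})\,h^{1/2}.
\]
When the switching costs are independent of the state, $|x|^{5/2}$ can be replaced by $|x|^{3/2}$.
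\end{Theorem}

\begin{Remark}
Theorem 3.1 of \cite{GKP} is this statement with $(h\log(2T/h))^{1/2}$ in place of $h^{1/2}$ for state-dependent costs, and with the same powers of $|x|$. It follows at once, because $\log(2T/h)\ge\log2$. To our knowledge, the bound without the logarithm is new in this generality.
\end{Remark}

Following \cite{GKP}, we round $\alpha\in\Ac_{t_k,i}$ to $\tilde\alpha=(\tilde\tau_n,\iota_n)_n$, where $\tilde\tau_n=\min\{s\in\T_h:s\ge\tau_n\}$ and $\min\emptyset=\infty$. Each $\tilde\tau_n$ is a stopping time not smaller than $\tau_n$, so $\tilde\alpha\in\Ac^h_{t_k,i}$. Denote its regime and state by $\tilde I$ and $\tilde X$. Since $T\in\T_h$, we have $N(\tilde\alpha)=N$ and $\tilde I_T=I_T$. The next lemma is the Gronwall argument of \cite[Lemma 3.3]{GKP}, with the reward treated at the same time.

\begin{Lemma}\label{round}
If $S(\alpha)\le K_0w$, then
\[
\Big\|\sup_{t_k\le s\le T}|X_s-\tilde X_s|\Big\|_2+\|R^\alpha-R^{\tilde\alpha}\|_2\le Kw^{3/2}\sqrt h .
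\]
\end{Lemma}

\begin{proof}
Let $D(s)=\E\sup_{t_k\le u\le s}|X_u-\tilde X_u|^2$, which is finite by Lemma \ref{std}. For $\varphi\in\{b,\sigma,f\}$,
\[
|\varphi(X_u,I_u)-\varphi(\tilde X_u,\tilde I_u)|\le K|X_u-\tilde X_u|+K\xi\,\1_{\{I_u\ne\tilde I_u\}}.
\]
The two regimes can differ only on $\bigcup_{n=1}^N[\tau_n,\tilde\tau_n)$, a set of length at most $Nh$. By \eqref{wald} with $Z_n=\xi^2$, we have $\E[N\xi^2]\le S(\alpha)\|\xi\|_4^2\le Kw^3$. Thus
\begin{equation}\label{phi}
\E\int_{t_k}^s|\varphi(X_u,I_u)-\varphi(\tilde X_u,\tilde I_u)|^2\,du\le K\int_{t_k}^sD(u)\,du+Kw^3h .
\end{equation}
Take $\varphi=b$ and $\varphi=\sigma$. By \eqref{sde}, Doob's inequality and It\^o's isometry, $D(s)$ is itself bounded by the right side of \eqref{phi}, with a larger $K$. Gronwall's lemma gives $D(T)\le Kw^3h$. The bound on the rewards now follows from \eqref{phi} with $\varphi=f$, and from $|g(X_T,I_T)-g(\tilde X_T,\tilde I_T)|\le K|X_T-\tilde X_T|$.
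\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$\bullet$ For $\alpha\in\Ac^h_{t_k,i}$, the regime is constant on each $[t_\ell,t_{\ell+1})$. By Lemma \ref{std},
\begin{equation}\label{riemann}
|J(\alpha)-J^h(\alpha)|\le K\sum_{\ell=k}^{m-1}\int_{t_\ell}^{t_{\ell+1}}\E|X_s-X_{t_\ell}|\,ds\le Kw\sqrt h .
\end{equation}
Since $\Ac^h_{t_k,i}\subset\Ac_{t_k,i}$, we obtain $v_i^h(t_k,x)\le v_i(t_k,x)+Kw\sqrt h$.

\smallskip
\noindent$\bullet$ Conversely, let $\alpha\in\Ac_{t_k,i}$ satisfy $S(\alpha)\le K_0w$, and put $Z_n=X_{\tau_n\wedge T}-\tilde X_{\tilde\tau_n\wedge T}$. By Lemmas \ref{std} and \ref{round},
\[
\|Z_n\|_2\le\|X_{\tau_n\wedge T}-X_{\tilde\tau_n\wedge T}\|_2+\Big\|\sup_{t_k\le s\le T}|X_s-\tilde X_s|\Big\|_2\le Kw^{3/2}\sqrt h .
\]
Since $c$ is Lipschitz, \eqref{wald} gives
\[
\E|C^\alpha-C^{\tilde\alpha}|\le K\,\E\sum_{n=1}^N|Z_n|\le Kw^{5/2}\sqrt h .
\]
Combining this with Lemma \ref{round}, and with \eqref{riemann} for $\tilde\alpha$, we find
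\[
J(\alpha)\le J^h(\tilde\alpha)+Kw^{5/2}\sqrt h\le v_i^h(t_k,x)+Kw^{5/2}\sqrt h .
\]
If the costs are independent of the state, then $C^\alpha=C^{\tilde\alpha}$, and the same inequalities hold with $w^{3/2}$. By Proposition \ref{prop}, the supremum of the left side over these controls is $v_i(t_k,x)$. This proves both assertions.
\end{proof}

We turn to the two complements. For $\alpha\in\Ac^h_{t_k,i}$, the Euler scheme is
\[
\bar X_s=x+\int_{t_k}^sb(\bar X_{\underline u},I_u)\,du+\int_{t_k}^s\sigma(\bar X_{\underline u},I_u)\,dW_u,\qquad \underline u=h\lfloor u/h\rfloor .
\]
Define $\bar J^h$ and $\bar v_i^h$ like $J^h$ and $v_i^h$, with $\bar X$ in place of $X$. The next result is \cite[Theorem 3.2]{GKP}, where it is proved by a second, discrete-time, energy estimate.

\begin{Theorem}\label{euler}
There is a constant $K$, independent of $h$, such that for all $(t_k,x,i)\in\T_h\times\R^d\times\I_q$,
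\[
|v_i^h(t_k,x)-\bar v_i^h(t_k,x)|\le K(1+|x|^2)\,h^{1/2}.
\]
\end{Theorem}

\begin{proof}
The fourth moment bound of Lemma \ref{std} holds for $\bar X$, with the same proof. The Euler schemes of $\alpha$ and $\alpha^n$ agree up to $\tau_{n+1}\wedge T$. So the rewards and costs in both $J^h$ and $\bar J^h$ satisfy \eqref{facts}, the truncated costs are integrable, and $\Ac^h_{t_k,i}$ is stable under truncation. Nothing else was used in the proof of Proposition \ref{prop}. Hence both suprema can be restricted to the same set of controls, those with $S(\alpha)\le Kw$.

For $\varphi\in\{b,\sigma\}$ we have
\[
|\varphi(X_u,I_u)-\varphi(\bar X_{\underline u},I_u)|\le K|X_u-X_{\underline u}|+K|X_{\underline u}-\bar X_{\underline u}| .
\]
By Lemma \ref{std}, Doob's inequality and Gronwall's lemma, $\Delta=\sup_{t_k\le s\le T}|X_s-\bar X_s|$ satisfies $\|\Delta\|_2\le Kw\sqrt h$. For the above controls, \eqref{wald} then yields
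\[
|J^h(\alpha)-\bar J^h(\alpha)|\le K\,\E[(1+N)\Delta]\le K(1+S(\alpha))\|\Delta\|_2\le Kw^2\sqrt h .\qedhere
\]
\end{proof}

\begin{Remark}
No estimate that is locally uniform in $x$ can improve on the order $h^{1/2}$ in Theorem \ref{main}. Take $d=1$, $q=2$, $b=f=0$, unit switching costs, and
\[
\sigma(\cdot,1)=1,\qquad\sigma(\cdot,2)=0,\qquad g(y,1)=-|y|,\qquad g(y,2)=-|y|+(1-|y|)^+ .
\]
These data satisfy all the assumptions of \cite{GKP}. Start at time $0$ in regime $1$, from $x=\sqrt h\le1$. Switching once, when $X$ first hits $0$, pays $-X_T$. As $X$ is a martingale, $v_1(0,x)\ge-x$.

For a control on the grid, inspection of the cases $N=0$, $N=1$ and $N\ge2$ shows that the payoff is at most $-|X_T|-x\1_{\{I_0=2\}}$. Let $\pi=\P(I_0=2)$ and $\gamma=\E|1+G|$, with $G$ standard normal, so that $1<\gamma<2$. Since $|X|$ is a submartingale,
\[
\E|X_T|\ge\E|X_h|=\pi x+(1-\pi)\gamma x .
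\]
Thus $J^h(\alpha)\le-2\pi x-(1-\pi)\gamma x\le-\gamma x$, and
\[
v_1(0,\sqrt h)-v_1^h(0,\sqrt h)\ge(\gamma-1)\sqrt h .
\]
\end{Remark}

\end{document}
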